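\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\lev}{\operatorname{level}}
\newcommand{\fin}{\operatorname{in}}
\newcommand{\fout}{\operatorname{out}}

\title{Faster Regular Expression Matching\\ in Linear Space and with Long Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give two algorithms that decide whether a string of length $n$ matches a regular expression of size $m$, over any alphabet, on a RAM with $w$-bit words. For an absolute constant $c>0$, the first uses $O(nm/\log^{3/2+c}m+m\log m)$ expected time and $O(m)$ space. The best previous exponent in linear space was $3/2$. The second uses $O(nm/(w\log^c m)+mw^3)$ expected time whenever $w\le 2^{\log^c m}$, and thus saves a power of a logarithm on top of the full word length. Both algorithms predict most of the automaton simulation in advance and then correct the prediction.
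\end{abstract}

{\bf Keywords:} Regular Expression Matching; Word-Level Parallelism; Tabulation; Chains and Antichains.

\section{Introduction}\label{sec:intro}

\textsc{Regular Expression Matching} asks whether a string $Q$ of length $n$ belongs to the language of a regular expression $R$ of size $m$. We work on a word RAM with word length $w\ge\log(n+m)$. A character fits in a word, a random word takes constant time, and space is counted in words, excluding the read-only input.

Thompson's algorithm~\cite{Thompson} takes $O(nm)$ time and $O(m)$ space. With logarithmic words, a polynomial speedup would refute the Strong Exponential Time Hypothesis~\cite{BI}, and a speedup of $\log^{7+\epsilon}n$ would give new algorithms for formula satisfiability~\cite{AB}. We improve the known speedups in two settings. Our algorithms are randomized and always return the correct answer.

\paragraph{Linear Space}
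Myers~\cite{Myers} saved a logarithmic factor by tabulation. Bille and Farach-Colton~\cite{BFC} made the tables independent of $R$. For any $k\le w$ they obtained $O(nm/k+n+m\log m)$ time and $O(2^k+m)$ space, given a table built in $O(2^k)$ time. In the same space, Bille and Thorup~\cite{BT} raised the speedup from $k$ to $k^{3/2}/\log k$, and to $k^{3/2}$ for bounded alphabets. Recently, Bille and G{\o}rtz~\cite{BG} showed that for every $t\ge m$ the problem can be solved in $O(t)$ space and time
\begin{equation}\label{eq:BG}
O\!\left(\frac{nm\,\lg\lg(t/m)}{\lg^2(t/m)}+t+n\right),\qquad\text{where }\lg x=\log_2(2+x).
\end{equation}
Their tables depend on $R$, and the speedup is only constant for $t=O(m)$. Hence $3/2$ has remained the best exponent in $O(m)$ space, and also in $O(n+m)$ space when $m=\Theta(n)$.

In Section~\ref{sec:linear} we achieve $O(nm/\log^{3/2+c}m+m\log m)$ expected time and $O(m)$ space, for a constant $c>0$. As a consequence, the speedup available in $O(2^k+m)$ space becomes $k^{3/2+c}$.

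\paragraph{Long Words}
Bille~\cite{Bille} used word operations in place of tables and obtained $O(nm\log w/w+(n+m)\log m)$ time. All the algorithms above have speedup $O(w+\log^2(n+m))$. The two sources of savings do not readily multiply, because a lookup serves one small piece of the automaton however long the word is.

In Section~\ref{sec:long} we achieve $O(nm/(w\log^c m)+mw^3)$ expected time for all $w\le2^{\log^c m}$. For $m=n^{\Theta(1)}$ and any polylogarithmic $w\ge\log^2n$, this improves all the bounds above by a power of $\log n$, whatever space they are allowed.

\paragraph{Techniques}
We decompose the automaton as in~\cite{Myers,BFC,BT}, read $Q$ in blocks as in~\cite{BT,BG}, and use separators for $\epsilon$-closure as in~\cite{Bille}. The closest work to our prediction scheme is Inenaga's algorithm for Word Break~\cite{Inenaga}, which follows Jin's refutation of the NFA Acceptance Hypothesis (see the account in~\cite{Inenaga}). Inenaga covers part of a graph by chains, ranks the vertices, substitutes an earlier bit on a chain for an unknown bit, and bounds the number of corrections. Our scheme has the same outline. Decompositions into chains and antichains also underlie the shortcut sets of Kogan and Parter~\cite{KP}.

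Our difficulty is that we cannot afford even constant time per vertex, so we never construct the chains. Lemma~\ref{lem:links} replaces them by a fractional cover that is accessed only through random trials. It combines matrix scaling in the spirit of Sinkhorn~\cite{Sinkhorn} with random labels in the spirit of Cohen~\cite{Cohen}. A weighting derived from the separators keeps the number of trials far below $\log m$.

The constant $c$ is small, and we have not optimized it. The natural goals, $O(nm/\log^2m)$ time in linear space and $O(nm/(w\log m))$ time with long words, are not reached here.

\section{Automata and Matching Graphs}\label{sec:prelim}

\subsection{Regular Expressions and NFAs}

Let $m\ge2$ be the number of nodes in the parse tree of $R$, and assume $n\geq 1$. We use the variant of Thompson's NFA in which each node $v$ has its own start state $\theta_v$ and accepting state $\phi_v$~\cite{Bille}. A leaf contributes a transition from $\theta_v$ to $\phi_v$ that carries its label. An internal node contributes at most four $\epsilon$-transitions among its own states and those of its children. Let $\theta$ and $\phi$ be the states of the root. A state is \emph{active at time $t$} if some path to it from $\theta$ spells $Q[1..t]$. We must decide whether $\phi$ is active at time $n$.

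\subsection{Outline of Algorithm}

We cut the NFA into small subautomata that exchange a constant number of bits per character. If many stretches of $Q$ could be simulated independently, these exchanges could be done cheaply in bulk. The actual simulation is sequential, however. We therefore use bulk computations to predict all but a small fraction of the exchanged bits, and use the prediction to accelerate the sequential computation.

Throughout, let
\[
s=\left\lfloor\frac{\log m}{(\log\log m)^2}\right\rfloor,\qquad
y=\text{the least power of two that is at least }s^{0.95},\qquad
d=\lceil s^\gamma\rceil .
\]
Subautomata will have size $O(s)$, blocks will have length $y$, and predictions will have error rate $O(1/d)$. The notation $\Ot$ hides factors $d^{O(1)}$ whose exponents do not depend on $\gamma$. We fix the constant $\gamma>0$ so small that each of the finitely many hidden factors is at most $s^{0.005}$.

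We may assume that $m$ exceeds a large constant, since otherwise Thompson's algorithm meets our bounds, and that $w$ is a power of two. We also assume $\log^2w\le d$, which will hold in both applications. Thus $\log w=\Ot(1)$ and $w^{O(1)}=2^{o(d)}=m^{o(1)}$.

\subsection{Decomposing the NFA}

\begin{lemma}\label{lem:cluster}
In $O(m)$ expected time we can color the characters of $R$ with $s^2$ colors and partition the parse tree into $N=\Theta(m/s)$ connected clusters, such that each cluster has at most $2s$ nodes, at most two child clusters, and no two distinct characters of the same color.
\end{lemma}
\begin{proof}
We mark nodes and assign each node to its nearest marked ancestor, possibly itself. Going bottom-up, mark a node when its subtree has at least $s$ unassigned nodes, and mark the root. This gives $O(m/s)$ clusters of at most $2s$ nodes.

Color the characters independently at random. Mark every leaf whose cluster contains a different character of the same color, so that the leaf becomes a cluster of its own. A leaf is marked with probability at most $2/s$, and we repeat the coloring until at most $4m/s$ leaves are marked. Finally, close the marked set under lowest common ancestors. This at most doubles its size and leaves each cluster with at most two child clusters.
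\end{proof}

The \emph{subautomaton} of a cluster has the states and transitions of its nodes, together with the states of the roots of its child clusters. Its \emph{ports} are the states of its own root and of these roots. We add isolated states so that there are exactly six ports. The subautomata form the \emph{macro tree}. Two of them share a state only if they are adjacent and the state is a port of both.

The \emph{type} of a subautomaton $A$ is its description with states numbered locally and characters replaced by colors. It has $O(s\log s)=o(\log m)$ bits, so there are $m^{o(1)}$ types. A character is \emph{present} in $A$ if it labels a transition of $A$. Characters outside $R$ get an arbitrary color. Lemma~\ref{lem:cluster} gives the following fact.
\begin{quote}
$(*)$ A path of $A$ spells a string $x$ if and only if it spells the colors of $x$ in the type of $A$ and all characters of $x$ are present in $A$.
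\end{quote}

The macro tree has degree at most three. Hence any connected part with at least two nodes has an edge whose removal leaves at least a quarter of them on each side. Split the macro tree recursively in this way, and call all the resulting parts, including the whole tree, \emph{components}. A subautomaton lies in $O(\log N)$ components.

The \emph{level} of a component $C$, and of the edge that splits it, is $\lceil\log|C|\rceil$. The \emph{hub} of $C$ is one endpoint of that edge, or the only member of $C$ if $|C|=1$. The \emph{regions} are the maximal components of level at most $d^5$. Each region has $\Theta(2^{d^5})$ members and $O(\log N)$ edges to other regions.

\emph{Tree order} is an order of the subautomata in which every component is contiguous. Bit vectors indexed by subautomata use this order unless we say otherwise. A perfect hash table~\cite{FKS} stores, for each character of $R$, its color and the nonzero words of its vector of presence bits. This takes $O(m)$ space and produces the vector in $O(N/w)$ time.

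\subsection{The Matching Graph}

Cut $Q$ into \emph{blocks} of length $y$. For each subautomaton $A$, the \emph{matching graph} $G$ has a \emph{state vertex} $(A,q,t)$ for each state $q$ of $A$ and each multiple $t$ of $y$. It also has an \emph{arrival vertex} and a \emph{port vertex} $(A,p,t)$ for each port $p$ and each $t\ge1$. Arrival and port vertices are called \emph{signals}, so there are $12N$ signals per character.

Say that $(A,q,t)$ \emph{leads to} $(A,q',t')$ if $A$ has a path from $q$ to $q'$ that spells $Q[t+1..t']$. The block with times $\tau+1,\ldots,\tau+y$ has an edge from each of its arrival vertices to the corresponding port vertex. It has each of the following edges whenever the tail leads to the head:
\begin{itemize}
\item \emph{entry edges}, from a state vertex at time $\tau$ to an arrival vertex of the block;
\item \emph{lag edges}, from a port vertex of the block to a later port vertex of the block;
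\item \emph{instant edges}, between port vertices with the same time;
\item \emph{exit edges}, from a state vertex at time $\tau$, or a port vertex of the block, to a state vertex at time $\tau+y$.
\end{itemize}
Further instant edges join, in both directions, the two port vertices of a shared port at each time. These are the only edges between different subautomata. A vertex is \emph{active} if it is reachable from a state vertex $(A,q,0)$ with $q$ active at time $0$.

\begin{lemma}\label{lem:graph}
A state vertex or port vertex $(A,q,t)$ is active if and only if $q$ is active at time $t$.
\end{lemma}
\begin{proof}
Every edge represents a path of the NFA, which proves one direction. For the other, use induction over the blocks, and let $q$ be active at time $t\in(\tau,\tau+y]$. Some path to $q$ spells $Q[\tau+1..t]$, starts in a state active at time $\tau$, and begins with a character transition. Cut it into maximal runs of transitions from one subautomaton, adding an empty last run in $A$ if necessary. Consecutive runs meet in a shared port at a time after $\tau$. If the target is a state vertex, the last run gives an exit edge. Among the other runs, the first gives an entry edge and the rest give lag or instant edges.
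\end{proof}

\subsection{Packed Lists}

We store a list of $b$-bit records as $b$ bit vectors, one per bit position. In a \emph{join}, each record of one list fetches the record with the same key from another list, if there is one. The following is standard; compare~\cite{AH}.

\begin{lemma}\label{lem:lists}
On lists with a total of $\ell$ records, we can sort, join, or apply a circuit of size $b^{O(1)}$ to every record in $(1+\ell/w)(b\log(\ell w))^{O(1)}$ time. Sorting and joining also have Boolean circuits of size $\ell(b\log\ell)^{O(1)}$.
\end{lemma}
\begin{proof}
A bitwise operation evaluates one gate for $w$ records. Batcher's network~\cite{Batcher} sorts in $O(\log^2\ell)$ rounds. Each round compares records at one fixed distance, and a shift aligns them. To join, sort the lists together, copy answers along runs of equal keys by doubling, and sort back.
\end{proof}

By sorting we can also discard flagged records and rearrange bits, for instance to transpose a bit matrix. A join converts a list of positions into a bit vector. The records with a given key in a sorted list are located by binary search and copied by shifts.

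\begin{lemma}\label{lem:closure}
After $O(m\log m)$ preprocessing time, and using $O(m)$ space, a set of port vertices with a common time can be closed under instant edges in $\Ot(N/w)$ time.
\end{lemma}
\begin{proof}
A path of instant edges meets the hub of the smallest component that contains it. For every component within a region, list the pairs (port, hub port) and (hub port, port) that are connected by a path inside the component. A region has $\Ot(1)$ pairs per member, each of $\Ot(1)$ bits. Following the first list and then the second, by joins, closes the set inside every region.

Now close inside the regions, search the graph on the ports shared between regions, and close inside the regions again. The searched graph records reachability inside each region. It has $O(\log^2N)$ edges per region, which is negligible compared with $2^{d^5}/w$.
\end{proof}

\section{Predicting the Simulation}\label{sec:predict}

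Cut $Q$ into \emph{windows} of $\lambda$ characters, where $y$ divides $\lambda$. An \emph{epoch} consists of $g$ windows and a \emph{batch} consists of $g$ epochs. The parameters are chosen later and satisfy $g\le w$ and $T:=g\lambda\le w^3$. We pad $Q$ to a whole number of batches. The answer is read from the port vertex of $\phi$ at the original time $n$.

\subsection{Sweeps and Trials}\label{sec:sweeps}

A \emph{label} is a string of $\Ot(1)$ bits whose most significant part is an integer $j\ge0$, its \emph{range}. A label may travel along any path of $G$ that crosses only macro tree edges of level at most $j$.

A \emph{sweep} takes a window or an epoch, with labels on some of its signals and initial state vertices. It finds for every signal the largest label that can travel to it. A \emph{backward} sweep does the same with the edges reversed. A \emph{strict} sweep counts only paths from one window to another. It reduces to two sweeps run side by side: the first has the given labels, and the second receives only the labels that the first puts on the state vertices between windows.

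We always run $g$ sweeps in lockstep, on $g$ stretches of equal length. We say that sweeps \emph{cost} $\kappa$ if this takes $\Ot(\kappa)$ time per signal. We will have $\kappa\ge1/g$.

Part of the implementation is common to both algorithms. Each bit of the label of a signal is kept in a word with one bit per stretch, so a bitwise operation evaluates a gate for all stretches. Transposing to and from this layout takes $\Ot(1/g)$ time per signal. In each block we push labels along the entry edges, then along the edges between signals in order of time, and then along the exit edges. Backward sweeps use the reverse order. Keeping only the largest label at a vertex loses nothing, since that label also has the largest range.

To handle the instant edges, precompute for any two ports of one subautomaton the least range with which a label can get from one to the other. Two traversals of the macro tree suffice, first for paths within the subtree of the subautomaton and then for all paths. Any path of instant edges crosses the macro edges between its endpoints in order, and between these crossings it returns to the subautomaton it last entered in this way. Hence one bottom-up and one top-down traversal propagate all labels, using $\Ot(N)$ gates. The entry, lag, and exit edges are treated in Sections~\ref{sec:linear} and~\ref{sec:long}.

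\medskip
Fix an epoch and let $V$ be its set of $12NT$ signals. For $u,v\in V$ write $u\Rightarrow v$ if $G$ has a path from $u$ to $v$ and $u$ lies in an earlier window than $v$. In that case let $C(u,v)$ be the smallest component that contains such a path, and put
\[
K(u,v)=w^{-5}\,2^{-\lev C(u,v)}.
\]
Otherwise put $K(u,v)=0$. A component of level $j$ has at most $12T2^j$ signals, and $u$ lies in $O(\log N)$ components. Therefore
\begin{equation}\label{eq:rowsum}
\sum_v K(u,v)=O(w^{-5}T\log N)\le1 .
\end{equation}

Let $b=4d^4$. In a \emph{trial}, every signal $u$ has a \emph{rate} $z_u\in[0,2^b]$ that is a multiple of $2^{-b}$. It draws an independent uniform $\xi\in[0,1)$. If $\xi<z_u$, it emits a label whose range is the largest $j\le\lceil\log N\rceil$ with $2^j\xi<z_u$. We say that $u$ \emph{hits} $v$ if $u\Rightarrow v$ and this range is at least $\lev C(u,v)$. Thus
\begin{equation}\label{eq:hit}
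\Pr[u\text{ hits }v]=\min\{1,\;z_uw^5K(u,v)\},
\end{equation}
and for fixed $v$ these events are independent. A strict sweep tells each $v$ whether it is hit, and if so gives it the label of one $u$ that hits it. The pair $(u,v)$ is then a \emph{link}. Backward trials are symmetric.

Labels must identify their sources, although they have far fewer than $\log N$ bits. Call a label \emph{far} if its range is at least $d^5$. The first $b+d^5$ bits of $\xi$ decide whether a label is far and otherwise determine its range. These bits are drawn and processed with Lemma~\ref{lem:lists}. A label that is not far stays in its region, and contains the position of its source in that region.

A signal emits a far label with probability at most $2^{b-d^5}$. We can therefore treat far labels one at a time, in $w^{O(1)}$ time each, at negligible expected cost. A far label of range $j$ contains the window of its source and a serial number among the labels of range $j$ in the same maximal component of level at most $j$. The expected number of these labels is at most $12T2^b$. By the Chernoff bound it exceeds $2^{2b}$ with probability at most $2^{-2^{2b}}=m^{-\omega(1)}$. If that happens anywhere in a batch, we process the batch with Thompson's algorithm, again at negligible expected cost. Otherwise only $2^{O(d^4)}$ far labels of a trial can reach any one region, and we list them there with their sources.

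In total a trial takes $\Ot(\kappa)$ expected time per signal. A link is stored in $\Ot(1)$ bits, as the trial number, the label, and the position of $v$ in its region.

\subsection{Finding Antichains}

An \emph{antichain} is a subset of $V$ with no pair $u\Rightarrow v$. For $Y\subseteq V$ let $K(Y)=\sum_{u,v\in Y}K(u,v)$. Single values of $K$ can be smaller than $1/N$. Nevertheless, the hubs ensure that a set of small weight is close to an antichain.

\begin{lemma}\label{lem:antichain}
Given $Y\subseteq V$, two strict sweeps find an antichain $Y'\subseteq Y$ with
\[
\Ex|Y'|\ge|Y|-2^dK(Y)-|V|/d^2 .
\]
\end{lemma}
\begin{proof}
Run a backward trial with rate $z=2^{\lceil d/2\rceil}$ on $Y$ and rate $0$ elsewhere, and delete the signals that are hit. By~\eqref{eq:hit} this deletes at most $zw^5K(Y)\le2^dK(Y)$ signals in expectation. Let $Y_0$ be the rest. With a strict sweep of full range, delete every $v$ such that $u\Rightarrow v$ for some $u\in Y_0$. An antichain remains.

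For a component $C$, a signal $x$ of its hub, and a window $i$, let $B(C,x,i)$ consist of the signals of $Y$ in window $i$ that are reachable from $x$ inside $C$. Call this set \emph{silent} if none of its members emitted a label of range at least $\lev C$.

Suppose that $v$, in window $i$, is deleted because of $u\in Y_0$. A path from $u$ to $v$ inside $C=C(u,v)$ contains a signal $x$ of the hub, since $C$ is minimal. So $v\in B(C,x,i)$. This set is silent, as otherwise $u$ would have been hit.

Put $p=z2^{-\lev C}$. A set $B=B(C,x,i)$ is silent with probability at most $e^{-p|B|}$, and $|B|e^{-p|B|}\le1/p\le2|C|/z$. Hence the expected number of signals in silent sets is at most
\[
\sum_C 12T\cdot g\cdot 2|C|/z=O(|V|\,g\log N/z)\le|V|/d^2 .\qedhere
\]
\end{proof}

\subsection{Finding Links}

The next lemma is the core of both algorithms. Its computation does not use the active states at the start of the epoch, so it can be run for the $g$ epochs of a batch at once.

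\begin{lemma}\label{lem:links}
With $\Ot(1)$ trials and sweeps we can find antichains $Y_1,\ldots,Y_{d^2}$ and $\Ot(1)$ links per signal with the following property. Let $S$ be the set of active vertices. The expected number of signals in $S\cap V$ that lie in no $Y_i$ and have no link from $S$ is $O(|V|/d)$.
\end{lemma}
\begin{proof}
We try to scale $K$ to a flow in which every signal sends and receives about one unit. No flow leaves $S$, so if we succeed then little flow enters $S$, and random predecessors of active signals are mostly active. If we fail, we obtain a large antichain.

\emph{The algorithm.} Start with $X=V$ and perform $d^2$ stages. A stage maintains integers $\alpha_u,\beta_u$ for $u\in X$, initially $0$. For the analysis define, for $u,v\in X$,
\[
f(u,v)=K(u,v)\,e^{(\alpha_u+\beta_v)/d^4},\qquad
\fout(u)=\sum_v f(u,v),\qquad \fin(v)=\sum_u f(u,v),
\]
\[
\mu=\sum_{u,v}f(u,v),\qquad E=\sum_{v\in X}\bigl(|\fin(v)-1|+|\fout(v)-1|\bigr).
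\]
A stage has $I=d^7$ steps. A step runs one trial for each integer $i\in[-dI,I]$. In this trial $u\in X$ has rate $w^{-5}d^{-1}e^{(\alpha_u+i)/d^4}$, rounded down to a multiple of $2^{-b}$, and the other signals have rate $0$. The signal $v\in X$ attends only to the trial $i=\beta_v$. If it is hit there, it keeps the link and decreases $\beta_v$ by $d-1$. Otherwise it increases $\beta_v$ by $1$. Backward trials, with the roles of $\alpha$ and $\beta$ exchanged, update $\alpha$ in the same way. All trials of a step use the values from the beginning of the step.

The values stay in $[-dI,I]$. The positive rates therefore lie between $2^{-3d^4}$ and $2^{3d^4}$, so rounding loses a fraction of at most $1/d$. There are $\Ot(1)$ possible rates, and a circuit of size $\Ot(1)$ selects the right one.

After the last step, apply Lemma~\ref{lem:antichain} to each of the sets
\[
Y^\tau=\{v\in X:\ \alpha_v\ge\tau,\ \beta_v\ge d^5-\tau\},\qquad \tau=-I,\ldots,I .
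\]
The largest resulting antichain $Y^*$ is the output of the stage and is removed from $X$.

\emph{One step.} Consider the potential $\Psi=d^4\mu-\sum_{v\in X}(\alpha_v+\beta_v)$. By~\eqref{eq:rowsum}, $\Psi\le d^4|V|$ at the start of a stage. In one step the exponent in $f(u,v)$ changes by at most $2/d^3$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the changes satisfy
\begin{equation}\label{eq:change}
\Delta\Psi\le\sum_u(\fout(u)-1)\Delta\alpha_u+\sum_v(\fin(v)-1)\Delta\beta_v+4\mu/d^2 .
\end{equation}
Condition on the past, fix $v$, and write $L=\fin(v)$ and $\delta=|L-1|$. By~\eqref{eq:hit}, the probability $p$ that $v$ is hit satisfies $1-e^{-(1-1/d)L/d}\le p\le L/d$. Hence $\min(L,2)-4/d\le dp\le L$. As $\Ex\Delta\beta_v=1-dp$, we get
\[
(L-1)\,\Ex\Delta\beta_v\le-\delta\min(\delta,1)+4\delta/d\le-\delta/d+25/d^2 .
\]
The second inequality follows by considering $\delta\ge5/d$ and $\delta<5/d$ separately. The same bound holds for $\alpha$. Using $\mu\le|V|+E$ in~\eqref{eq:change}, we obtain
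\begin{equation}\label{eq:drift}
\Ex\Delta\Psi\le-\frac{E}{2d}+\frac{54|V|}{d^2}.
\end{equation}

\emph{One stage.} Condition on the values after the last step. A signal $v\in X$ lies in at least $\alpha_v+\beta_v-d^5$ of the sets $Y^\tau$. Any $u,v\in Y^\tau$ have $\alpha_u+\beta_v\ge d^5$, so $K(Y^\tau)\le e^{-d}\mu$. By Lemma~\ref{lem:antichain},
\[
\sum_v(\alpha_v+\beta_v)\le d^5|V|+\sum_\tau|Y^\tau|
\le d^5|V|+3I\Bigl(\Ex|Y^*|+(2/e)^d\mu+|V|/d^2\Bigr).
\]
Since $3I(2/e)^d\le d^4$ and $I/d^2=d^5$, the final potential satisfies $-\Psi\le4d^5|V|+3I\,\Ex|Y^*|$. Summing~\eqref{eq:drift} over the stage and taking expectations now gives
\[
\sum_{\text{steps}}\Ex E=O\bigl(d^6|V|+d^8\,\Ex|Y^*|\bigr).
\]
The antichains of different stages are disjoint. Therefore the sum of $\Ex E$ over all $d^9$ steps of all stages is $O(d^8|V|)$.

\emph{The links.} The set $S$ does not depend on the random choices. At any step, no flow goes from $X\cap S$ to $X\setminus S$. The flow in the opposite direction is thus $\sum_{v\in X\cap S}(\fin(v)-\fout(v))\le E$. Consequently, all but $8E$ signals of $X\cap S$ receive at least $3/4$ in total and at most $1/4$ from outside $S$. Such a signal is hit from $S$ with probability at least $1/(4d)$. Independently, it is not hit from outside $S$ with probability at least $1/2$. So it gets a link from $S$ with probability at least $1/(8d)$.

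Let $U$ be the current number of signals in $X\cap S$ without a link from $S$. It never increases, and a step decreases it by at least $(U-8E)/(8d)$ in expectation. Summing over all steps, its final value satisfies $d^9\,\Ex U\le8d|V|+O(d^8|V|)$.
\end{proof}

\subsection{Simulating the NFA}\label{sec:phases}

After applying Lemma~\ref{lem:links} to a batch, we process its epochs from left to right. The active state vertices at the start of the current epoch are then known.

The \emph{rank} of a vertex of the epoch is the number of indices $i$ such that it is reachable from $Y_i$, possibly by the empty path. Ranks do not decrease along edges. We compute the ranks of the signals beforehand, with $d^2$ more sweeps on the batch. Let $S_r$ be the set of active vertices of the epoch with rank at most $r$.

The epoch is processed in phases $r=0,\ldots,d^2$. Phase $r$ finds the signals in $S_r$. At each window boundary it also stores a set of active state vertices that includes those in $S_r$. The last phase thus finds all active signals and the active state vertices at the end of the epoch. A phase works as follows.
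\begin{enumerate}
\item Sweep the $g$ windows together with full range, each from the state vertices stored at its start in phase $r-1$. Let $P$ be the set of signals reached. For $r=0$ let $P=\emptyset$.
\item For each window, from left to right:
\begin{enumerate}
\item \emph{Guess} the signals of rank at most $r$ that lie in $P$ or have a link from $S_r$. Links come from earlier windows, so this set is known.
\item \emph{Complete} the window: from the ranks, the guess, and the state vertices at its start, compute its signals in $S_r$ and the state vertices to be stored at its end.
\end{enumerate}
\end{enumerate}
Every guessed signal lies in $S_r$. A signal of $S_r$ that is not guessed is \emph{missed}.

\begin{lemma}\label{lem:phases}
A signal missed in phase $r$ has rank exactly $r$. The expected number of missed signals, over all phases of an epoch, is $O(|V|/d)$. Apart from completing windows, the algorithm takes $\Ot(\kappa)$ expected time per signal. It stores $\Ot(1)$ bits per signal of one batch and $O(m)$ further words, besides the working space of sweeps and completions.
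\end{lemma}
\begin{proof}
A signal $v\in S_r$ is reachable from an active state vertex $x$ at the start of its window. If $x$ has rank below $r$, then $v\in P$. This is the case if $v$ has rank below $r$. It is also the case if $v\in Y_i$ for some $i$. Indeed, $x$ is then not reachable from $Y_i$, because $Y_i$ is an antichain, and so $x$ has smaller rank than $v$.

Hence a missed signal has rank $r$ and lies in no $Y_i$. It has no link from $S$, since the source of such a link would lie in $S_r$. Lemma~\ref{lem:links} gives the count.

It remains to follow the links. Each region sorts its incoming links by the window of their source. When a window has been completed, the region lists its own signals of $S_r$ in that window. It also checks, one at a time, the sources of the far labels that can reach it. A join selects the links from that window whose source is in $S_r$. Their targets are sorted by window and appended to lists for those windows. This takes $\Ot(1/w)$ time per link and per signal, plus $2^{O(d^4)}$ time per region and window. The latter is negligible for regions of size $\Theta(2^{d^5})$.
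\end{proof}

To obtain an algorithm we must finish the implementation of sweeps and show how to complete a window. We do this in two ways.

\section{Matching in Linear Space}\label{sec:linear}

Apart from reading and hashing the characters, we use only $\Theta(\log m)$ bits of each word. So in this section $w=\Theta(\log m)$. Let $\lambda=y$ and $g=\lceil s^{0.52}\rceil$.

Any function of a type and $O(s)$ further bits that is computable in $s^{O(1)}$ time can be tabulated in $m^{o(1)}$ time and space. By $(*)$, the edges of $G$ for one subautomaton and one block are determined by the type and $\Ot(y)\le s$ further bits, namely the colors and presence bits of the block.

\subsection{Implementing Sweeps}

We keep the labels of the state vertices packed, separately for each subautomaton and stretch, in groups of $y$ labels. The entry and exit edges then need $O((s/y)^2)$ lookups per subautomaton, stretch, and block. Together with the rearrangement of the signal labels, this is $\Ot(g(s/y)^2+y)=\Ot(y)$ time per subautomaton and block for all $g$ stretches.

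A lag edge goes from the first half to the second half of a unique dyadic interval of its block. We apply the edges of an interval when the sweep passes its midpoint. For an interval of length $\ell$, the labels, colors, and presence bits take $\Ot(\ell)$ bits per stretch. One lookup can therefore serve $y/\ell$ stretches, and $\lceil g\ell/y\rceil\le\ell$ lookups suffice. Rearranging the bits takes $\Ot(\ell)$ time by Lemma~\ref{lem:lists}. Over all intervals this is again $\Ot(y)$ time per subautomaton and block.

Backward sweeps use tables for the reversed edges. Hence sweeps cost $\kappa=1/g$, and their working space is $\Ot(Ny)=O(m)$.

\subsection{Completing a Window}

A window is now a single block. In phase $r$, a \emph{candidate} is a port vertex of rank $r$ that is not guessed. By Lemma~\ref{lem:phases}, the active candidates are exactly the missed port vertices.

Let $M=\lceil\sqrt w\,d^{1/4}\rceil$. For each subautomaton, greedily cut the times of the block into \emph{segments} with at most $M$ candidates each. Every segment but the last has more than $M-6$ candidates. A lag edge between two candidates is \emph{inner} if both lie in one segment, and \emph{outer} otherwise. A candidate is \emph{heavy} if more than $M/\sqrt d$ inner edges leave it.

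We will mark active port vertices in order of time. To \emph{post} an edge is to put it in a list for the time of its tail. When that time comes, a join selects the posted edges with marked tails. Their heads are then \emph{delivered}, that is, sorted by time and appended to lists for those times. We keep separate lists for each group of $w^3$ consecutive subautomata, so that a record has $O(\log w)$ bits. By Lemma~\ref{lem:lists}, each posted edge or delivered vertex costs $(\log w)^{O(1)}/w$ time. The overhead is $\Ot(N/w)$ per character.

First transpose the input, so that the data of each subautomaton lies in $O(1)$ words. Lookups give the arrival vertices reached from the given state vertices, the segments, and the heavy candidates. Mark the port vertices that correspond to these arrivals, the guessed port vertices, and the heads of all lag edges from guessed port vertices. Transpose the marks and the heavy candidates back to bit vectors. Post the inner edges that leave candidates that are not heavy, copying them from a table. Then do the following for each time $t$ of the block.
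\begin{enumerate}
\item Mark the vertices delivered for time $t$, and close under instant edges by Lemma~\ref{lem:closure}.
\item If a subautomaton has a marked heavy candidate at time $t$, \emph{expand} its current segment, unless that has already been done. This means posting all inner edges of the segment with tail at time $t$ or later. We find these subautomata by bitwise operations, using a bit vector that records which current segments are expanded.
\item Process the edges posted for time $t$. By the same mechanism, send each marked candidate of time $t$ to a list for the last time of its segment.
\item For each segment that ends at time $t$, extract its marked candidates from that list, which we sort by subautomaton. They take $O(M\log w)\le s$ bits. A lookup gives the $O(y)$ heads of their outer edges, and we deliver them.
\end{enumerate}
Finally, transpose the marks and follow the exit edges by lookups. We report the marked port vertices and reached arrival vertices of rank at most $r$.

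Only active vertices are marked. Conversely, consider a lag edge between two vertices of $S_r$. If either end is guessed, its head is marked initially. Otherwise both ends are candidates, and once the tail is marked, steps 2--4 deliver the head in time. Every vertex on a path that makes a member of $S_r$ active is itself in $S_r$. By induction on $t$, all port vertices in $S_r$ are marked, and the window is completed correctly.

We now bound the time for an epoch over all phases. The transpositions, closures, and list overheads take $\Ot(N)$ time per block and phase, or $\Ot(|V|/y)$ in total. A vertex is a candidate in at most one phase. So there are $O(|V|/M)+\Ot(|V|/y)$ segments, each costing $(\log w)^{O(1)}$ time, and $O(|V|M/\sqrt d)$ edges are posted initially.

An expansion posts at most $M^2$ edges. It is caused by an active heavy candidate, whose inner edges lead to more than $M/\sqrt d$ missed vertices of the segment. Expansions thus post at most $M\sqrt d$ edges per missed vertex. By Lemma~\ref{lem:phases}, this is $O(|V|M/\sqrt d)$ edges in expectation. Including the rest of the algorithm, the expected time per signal is
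\[
\Ot\!\left(\frac1g\right)+(\log w)^{O(1)}\left(\frac1M+\frac{M}{w\sqrt d}\right)
=O\!\left(s^{-0.51}+\frac{(\log w)^{O(1)}}{\sqrt w\,d^{1/4}}\right).
\]
There are $O(m/s)$ signals per character, $s=(\log m)^{1-o(1)}$, and $d\geq s^\gamma$. So the time per character is $O(m/\log^{3/2+c}m)$ for some constant $c>0$.

A batch has $g^2y=O(s^{1.99})$ characters. Padding and preprocessing therefore take $O(m\log m)$ expected time. The data of a batch occupies $\Ot(Ns^{1.99})=O(mw)$ bits, and the lists of a window occupy $\Ot(NyM)=O(mw)$ bits. This proves our first result.

\begin{theorem}\label{thm:linear}
There is a constant $c>0$ such that, over any alphabet, \textsc{Regular Expression Matching} can be solved in $O(nm/\log^{3/2+c}m+m\log m)$ expected time and $O(m)$ space.
\end{theorem}

\begin{corollary}
There is a constant $c>0$ such that, for every $1\le k\le w$, \textsc{Regular Expression Matching} can be solved in $O(nm/k^{3/2+c}+n+m\log m+2^k)$ expected time and $O(2^k+m)$ space.
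\end{corollary}
\begin{proof}
Take $c<1/2$. If $m>2^{k/2}$, use Theorem~\ref{thm:linear}. Otherwise use the bound~\eqref{eq:BG} of Bille and G{\o}rtz with $t=2^k$.
\end{proof}

\section{Matching with Long Words}\label{sec:long}

Now let $g=w$ and $\lambda=wy$. We replace lookups by Boolean circuits, which can be evaluated on $w$ inputs at once. Subautomata of the same type share a matrix, and fast matrix multiplication exploits this. The next lemma uses the bucketing method known from bottleneck products; see, e.g.,~\cite{VWY}.

\begin{lemma}\label{lem:product}
Let $h=\Theta(s)$. There is a circuit of size $\Ot(h^{2.91})$ that takes a Boolean $h\times h$ matrix and $h$ vectors of $h$ labels, and finds for every vector and row the largest label in a column where the row has a $1$.
\end{lemma}
\begin{proof}
Sort each vector and divide its entries by sorted position into $\lceil h^{0.1}\rceil$ buckets of size $O(h^{0.9})$. For each bucket number, multiply the matrix by the $h$ indicator vectors of that bucket. Strassen's algorithm~\cite{Strassen}, run modulo a power of two between $h+1$ and $2h$, does each product with $O(h^{2.81})$ gates. This identifies, for every vector and row, the highest bucket that meets the row. It remains to inspect $O(h^{2.9})$ entries in total. Two joins fetch their labels, columns, and matrix bits, and we take maxima.
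\end{proof}

\subsection{Implementing Sweeps}

For each block and type, we directly compute the matrices of entry, lag, and exit edges as if all characters were present. This takes $m^{o(1)}$ time per block, which is negligible. The matrices have dimension at most $h=\Theta(s)$.

By $(*)$, it is enough to account for absent characters as follows. For entry edges, discard the labels of arrival vertices at or after the first absent character of the block. For exit edges, discard the labels of tails that precede the last absent character. For lag edges, compute the $O(y^2)$ edge bits explicitly.

We apply Lemma~\ref{lem:product} to the entry and exit edges of $h$ subautomata of one type at a time. There are only $m^{o(1)}$ incomplete groups. The lag edges are applied one by one. This takes $\Ot(s^{1.91}+y^2)$ gates per subautomaton and block, or $\Ot(s^{0.96})$ gates per signal. Backward sweeps use the transposed matrices. One word operation evaluates a gate for all $w$ stretches, so sweeps cost $\kappa=s^{0.96}/w$.

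\subsection{Completing a Window}

Here there is only one stretch, so the bits of a word must belong to different subautomata. Lemma~\ref{lem:closure} needs them in tree order. Lemma~\ref{lem:product} needs them in \emph{type order}, where they are sorted by type and each type is padded to a multiple of $hw$. We pad both orders to a common length $N'=O(N)$ that is a power of two.

Data that is known in advance is cheap to move between the orders. To move $w$ bit vectors, transpose them so that each subautomaton has its $w$ bits in one word, permute the words, and transpose back. This takes $\Ot(N/w)$ time per vector. For data that is not known in advance we use the following lemma.

\begin{lemma}\label{lem:route}
A set of $e$ signals of one block, given by bit vectors in one order, can be converted to the other order in $\bigl(Ny+(N+e)\log m\bigr)(\log w)^{O(1)}/w$ time.
\end{lemma}
\begin{proof}
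Precompute a Bene\v{s} network~\cite{Benes} for the permutation. It has $O(\log m)$ rounds, each of which exchanges selected pairs of positions that differ in one fixed bit. Divide the positions into chunks of $w$, and list the given signals of each chunk as records of $O(\log w)$ bits. A round acts within chunks or within pairs of chunks. For each chunk or pair, join its records with its $O(w)$ switch settings, update their positions, sort, and split. By Lemma~\ref{lem:lists}, a round takes $(N+e)(\log w)^{O(1)}/w$ time. The conversions between bit vectors and lists account for the term $Ny$.
\end{proof}

At the start of a window, move the presence bits, the guess, and the set of signals of rank at most $r$ to type order. Generate the lag edges in type order and move them to tree order. A window has at least $w$ characters, so all of this can be done in bulk, in $\Ot(y/w)$ time per signal. State vertices are kept in type order. Then process each block as follows.
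\begin{enumerate}
\item In type order, follow the entry edges and keep the arrival vertices of rank at most $r$. We use Lemma~\ref{lem:product} with one-bit labels on $hw$ subautomata at a time.
\item Send those that were not guessed to tree order by Lemma~\ref{lem:route}, and add the guessed ones there.
\item In tree order, go through the times of the block. Follow the edges from arrival vertices and the lag edges by bitwise operations, and the instant edges by Lemma~\ref{lem:closure}. Keep the port vertices of rank at most $r$.
\item Send those that were not guessed to type order by Lemma~\ref{lem:route}, and add the guessed ones there. Follow the exit edges as in step 1.
\end{enumerate}
Only active vertices are produced, and every edge between two vertices of $S_r$ is followed. Hence the window is completed correctly, and exactly the missed signals are sent.

By Lemma~\ref{lem:phases}, an expected fraction $O(1/d)$ of the signals is sent over all phases. All other work takes $\Ot(s^{0.96}/w)$ time per signal. Since $\log m=O(s\log^2w)$, the expected time per character is
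\[
\frac Nw\left(\Ot(s^{0.96})+\frac{(\log w)^{O(1)}\log m}{d}\right)
=\frac mw\cdot O\!\left(s^{-0.03}+\frac{(\log w)^{O(1)}}{d}\right).
\]
Choose $c>0$ sufficiently small compared with $\gamma$. If $\log w\le\log^cm$, then our assumption $\log^2w\le d$ holds, and the time per character is $O(m/(w\log^cm))$.

A batch has $w^3y\le w^4$ characters, so padding and preprocessing take $O(mw^3)$ expected time. The data of a batch occupies $\Ot(Nw^3y)=O(mw^3)$ bits, which also bounds the working space of sweeps and completions. We have proved our second result.

\begin{theorem}\label{thm:long}
There is a constant $c>0$ such that, over any alphabet and for any word length $w\le2^{\log^cm}$, \textsc{Regular Expression Matching} can be solved in
\[
O\!\left(\frac{nm}{w\log^cm}+mw^3\right)
\]
expected time and $O(mw^2)$ space.
\end{theorem}

\end{document}
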